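# A pigeonhole proof of Funano's concentration theorem for the $\ell^p$-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funano proved that, for $1\le p<q\le\infty$, concentration of real 1-Lipschitz functions is equivalent to concentration of 1-Lipschitz maps into the infinite-dimensional $\ell^p$-ball with the $\ell^q$-distance. We give a short proof directly from the definitions. We cut the list of coordinates into boundedly many pieces and apply scalar concentration to the largest coordinate of a piece. The proof also gives an explicit inequality between the two observable diameters, valid for every metric measure space.

## 1. Introduction

An *mm-space* $X$ is a complete separable metric space with a finite Borel measure $\mu$, not necessarily a probability measure. For a metric space $Y$ and $\kappa>0$, Gromov's *observable diameter* [4] is

$$
D_Y(X;\kappa)=\operatorname{ObsDiam}_Y(X;-\kappa)=\sup_f\ \inf_{\mu(E)\le\kappa}\ \operatorname{diam} f(X\setminus E).
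$$

Here $f$ ranges over the 1-Lipschitz maps $X\to Y$, the sets $E\subseteq X$ are Borel, and $\operatorname{diam}\emptyset=0$. The infimum is usually written as the infimum of $\operatorname{diam}S$ over Borel sets $S\subseteq Y$ with $f_*\mu(S)\ge\mu(X)-\kappa$. The two forms agree: take $E=X\setminus f^{-1}(S)$ in one direction and $S=\overline{f(X\setminus E)}$ in the other.

A sequence $(X_n)$ of mm-spaces is a *Lévy family* if $D_{\mathbb R}(X_n;\kappa)\to0$ for every $\kappa>0$.

Throughout, $1\le p<q\le\infty$, with $1/\infty=0$. We write $\mathbb N=\{1,2,\dots\}$ and

$$
B=\Big\{u\in\mathbb R^{\mathbb N}:\sum_i|u_i|^p\le1\Big\},\qquad\text{with the distance }\|u-v\|_q .
$$

**Theorem 1** (Funano [2, Theorem 1.1]). *A sequence $(X_n)$ of mm-spaces is a Lévy family if and only if $D_B(X_n;\kappa)\to0$ for every $\kappa>0$.*

### Previous work

Funano had earlier shown that Lévy families concentrate in several kinds of finite-dimensional targets, such as spaces with doubling measures [1]. Theorem 1 provides an infinite-dimensional example. He also showed that it fails for $q\le p$ [2, Section 4]. See [7] for background and [5] for recent work on general targets.

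To my knowledge, the proof in [2] is the only proof of Theorem 1 in the literature. Its main direction has four parts. (Numbering follows the arXiv version.)

1. Observable diameters are compared with Gromov's separation distance [2, Section 2].
2. A construction of Gournay [3] and Tsukamoto [8], equivariant under signed permutations, maps $B$ with small displacement into the set $A_k$ of vectors with at most $k$ nonzero coordinates [2, Theorem 3.1].
3. This map is shown to be Lipschitz by a decomposition into chambers [2, Lemma 3.2].
4. Concentration in $A_k$ is proved by induction on $k$. The induction uses subsequences, the connected components of the complement of a neighbourhood of $A_{k-1}$, and a Borel nearest-point map [2, Lemma 3.3].

### What is new

We replace all four parts by one pigeonhole argument, which relies on no cited result. It proves the following quantitative form of Theorem 1.

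**Theorem 2.** *For every mm-space $X$, every $\kappa>0$ and every integer $N\ge1$,*

$$
D_B(X;2N\kappa)\le 2\big(N^{-1/p}+D_{\mathbb R}(X;\kappa)\big)^{1-p/q}, \tag{1}
$$

$$
\min\{1,\,D_{\mathbb R}(X;2\kappa)\}\le D_B(X;\kappa). \tag{2}
$$

**Theorem 2 implies Theorem 1.** Let $(X_n)$ be a Lévy family. Applying (1) with $\kappa/(2N)$ in place of $\kappa$ gives

$$
\limsup_{n\to\infty}D_B(X_n;\kappa)\le 2N^{1/q-1/p}
$$

for every $N$. The right side tends to $0$ as $N\to\infty$, since $p<q$. The converse is immediate from (2). ∎

Inequality (1) and its proof are the contribution of this note. Inequality (2) is the easy direction, and is proved by truncation as in [2, Lemma 2.8].

The ingredients of (1) are familiar. The fact that a point of $B$ has few large coordinates also underlies [3] and [8]. A union bound over coordinates is the usual argument for finite-dimensional targets [2, Lemma 2.7]. Cutting a sequence when it first crosses a threshold is a standard stopping-time device.

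## 2. Proof of Theorem 2

### Proof of (1)

We may assume $\mu(X)>2N\kappa$, since otherwise the left side is $0$. Put $a=N^{-1/p}$, fix $\delta>D_{\mathbb R}(X;\kappa)$, and let $f=(f_1,f_2,\dots):X\to B$ be 1-Lipschitz. For $I\subseteq\mathbb N$ put

$$
g_I=\sup_{i\in I}|f_i|,\qquad g_\emptyset=0 .
$$

Since $\|\cdot\|_\infty\le\|\cdot\|_q$, all the functions $f_i$ and $g_I$ are 1-Lipschitz. So each of them varies by at most $\delta$ outside its own *exceptional set* of measure at most $\kappa$. Call $I$ *heavy* if

$$
\mu\{g_I>a+\delta\}>\kappa,
$$

and *light* otherwise.

**Step 1. There are no $N$ pairwise disjoint heavy sets.**

If $I$ is heavy, then $g_I>a+\delta$ at some point outside the exceptional set of $g_I$. Hence $g_I>a$ at every point outside that set.

Suppose $I_1,\dots,I_N$ are disjoint and heavy. Since $N\kappa<\mu(X)$, some point $x$ lies outside the exceptional sets of $g_{I_1},\dots,g_{I_N}$. Each $I_j$ then contains an index $i$ with $|f_i(x)|>a$. Thus $\|f(x)\|_p^p>Na^p=1$, contradicting $f(x)\in B$.

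**Step 2. For some $r<N$, the set $\mathbb N$ is a union of $r$ single indices and $r+1$ light intervals.**

All intervals here are intervals of integers. Put $k_0=0$. Given $k_{j-1}$, let $k_j$ be the least $k>k_{j-1}$ for which $(k_{j-1},k]$ is heavy, and stop if there is none. By Step 1, the process stops at some $k_r$ with $0\le r<N$.

Each gap $(k_{j-1},k_j)$, possibly empty, is light by the minimality of $k_j$. The tail $(k_r,\infty)$ is also light, because

$$
\{g_{(k_r,\infty)}>a+\delta\}=\bigcup_{k>k_r}\{g_{(k_r,k]}>a+\delta\}
$$

is an increasing union of sets of measure at most $\kappa$.

**Step 3. Discard one small set for each piece.**

Let $E$ be the union of the exceptional sets of $f_{k_1},\dots,f_{k_r}$ and of the sets $\{g_I>a+\delta\}$ for the $r+1$ light intervals $I$ of Step 2. Then $\mu(E)\le(2r+1)\kappa\le2N\kappa$.

Let $x,y\in X\setminus E$ and $w=f(x)-f(y)$. We have $|w_i|\le\delta$ for $i\in\{k_1,\dots,k_r\}$, and $|w_i|\le|f_i(x)|+|f_i(y)|\le2(a+\delta)$ for every other $i$. Also $\|w\|_p\le2$. Hence

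$$
\|w\|_q\le\|w\|_p^{p/q}\,\|w\|_\infty^{1-p/q}\le2(a+\delta)^{1-p/q}.
$$

(For $q<\infty$, the first inequality is just $\sum_i|w_i|^q\le\|w\|_\infty^{q-p}\sum_i|w_i|^p$.) This bounds $\operatorname{diam}f(X\setminus E)$. Take the supremum over $f$ and let $\delta\downarrow D_{\mathbb R}(X;\kappa)$. ∎

### Proof of (2)

We may assume $\mu(X)>2\kappa$ and $D_B(X;\kappa)<1$, since otherwise (2) is trivial. Fix $\delta$ with $D_B(X;\kappa)<\delta<1$, and let $g:X\to\mathbb R$ be 1-Lipschitz. After subtracting a median from $g$, both $\{g\le0\}$ and $\{g\ge0\}$ have measure at least $\mu(X)/2>\kappa$.

Put $h=\max\{-1,\min\{1,g\}\}$. The map $(h,0,0,\dots):X\to B$ is 1-Lipschitz, so $h$ varies by at most $\delta$ outside some set $E$ with $\mu(E)\le\kappa$. On $X\setminus E$, the function $h$ takes a value $\le0$ and a value $\ge0$. Therefore $|h|\le\delta<1$ there, and so $g=h$ there.

Thus $\operatorname{diam}g(X\setminus E)\le\delta$, which gives $D_{\mathbb R}(X;2\kappa)\le\delta$. Let $\delta\downarrow D_B(X;\kappa)$. ∎

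This completes the proof of Theorems 1 and 2. It includes the case $q=\infty$ and requires no upper or lower bound on the total masses of the spaces $X_n$.

## 3. Two by-products

This section is not needed for Theorem 1.

### A rate of concentration

**Corollary 3.** *Let $(X_n)$ be mm-spaces with probability measures $\mu_n$. Suppose there are constants $C\ge1$ and $c>0$ such that every 1-Lipschitz $g:X_n\to\mathbb R$ has a median $M_g$ with*

$$
\mu_n\{|g-M_g|>t\}\le Ce^{-cnt^2}\qquad\text{for all }t>0. \tag{3}
$$

*Then for each fixed $\kappa\in(0,1)$, as $n\to\infty$,*

$$
D_B(X_n;\kappa)=O\Big(\big(\tfrac{\log n}{n}\big)^{(1-p/q)/2}\Big).
$$

*Proof.* By (3), $D_{\mathbb R}(X_n;\eta)\le2\sqrt{\log(C/\eta)/(cn)}$ for $0<\eta<1$. Apply (1) with $N=\lceil n^{p/2}\rceil$ and with $\eta=\kappa/(2N)$ in place of $\kappa$. ∎

It is classical that (3) holds, with absolute constants and the uniform probability measures, for the Euclidean spheres $S^{n-1}$ and for the cubes $\{0,1\}^n$ with the Hamming distance divided by $n$ [6, Chapters 1–2].

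For $p=2$, the spheres show that the power of $n$ in Corollary 3 is optimal. The inclusion $S^{n-1}\to B$ is 1-Lipschitz, and $\|x\|_q\ge n^{1/q-1/2}$ on $S^{n-1}$. As noted in [2, Section 4], a set of measure greater than $1/2$ contains two antipodal points. Hence $D_B(S^{n-1};\kappa)\ge2n^{1/q-1/2}$ for $\kappa<1/2$.

### Other targets

Call $K\subseteq\ell^\infty$ *solid* if $v\in K$ whenever $u\in K$ and $|v_i|\le|u_i|$ for all $i$. For solid sets with the sup distance, the property of $B$ used in Step 1 characterizes the targets in which every Lévy family concentrates.

**Proposition 4.** *Let $K\subseteq\ell^\infty$ be nonempty, with the distance $\|u-v\|_\infty$. Consider the following conditions.*

*(a) For every $a>0$ there is an $N$ such that each $u\in K$ has fewer than $N$ coordinates with $|u_i|>a$.*

*(b) $D_K(X_n;\kappa)\to0$ for every Lévy family $(X_n)$ and every $\kappa>0$.*

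*Then (a) implies (b). If $K$ is solid, the two conditions are equivalent.*

*Proof.* Let $a$ and $N$ be as in (a), and repeat Steps 1–3 with $K$ in place of $B$. Condition (a) supplies the contradiction in Step 1. The coordinatewise bound in Step 3 gives

$$
D_K(X;2N\kappa)\le2\big(a+D_{\mathbb R}(X;\kappa)\big).
$$

Since $a$ and $\kappa$ are arbitrary, (b) follows.

Now suppose $K$ is solid and (a) fails for some $a>0$. Then $K$ contains an isometric copy of $([0,a]^N,\|\cdot\|_\infty)$ for every $N$. By Fréchet's embedding $x\mapsto(d(x,y))_y$, it contains an isometric copy of every finite metric space of diameter at most $a$.

Let $X_n=\{0,1\}^n$, with the uniform probability measure and $a/n$ times the Hamming distance. These spaces form a Lévy family by (3), and each embeds isometrically in $K$. A subset of $X_n$ of measure greater than $1/2$ contains two opposite vertices, which are at distance $a$. So $D_K(X_n;\kappa)\ge a$ for all $n$ and all $\kappa<1/2$, and (b) fails. ∎
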